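\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{properties}{Manifold Properties}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\row}[1]{\|#1\|_{*}}
\numberwithin{equation}{section}

\title{A Faber Theorem for Kernel Interpolation, and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article asks when interpolation by a positive definite kernel can converge for every continuous function. We first prove an analogue of Faber's theorem. On a closed manifold, no infinitely smooth kernel with decreasing spectral coefficients has this property, whatever sequence of centers is used. For the Gaussian on a sphere every set of centers has Lebesgue constant at least $c\log(1/h)$, where $h$ is the fill distance. For Gaussians and inverse multiquadrics on a convex body it is at least $c\log\log(1/h)$. We then prove a converse. A continuous mixture of heat kernels has bounded Lebesgue constants on quasiuniform sets if and only if its symbol is doubling. Under a mild further condition, these kernels also have local, $L_p$-stable Lagrange bases and $L_p$-bounded least squares projectors.
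\end{abstract}

\section{Introduction}

This article has two aims: to show that interpolation by very smooth kernels is unstable however the centers are placed, and to identify the kernels for which it is stable. Let $\kappa$ be a positive definite kernel on a closed $d$-dimensional Riemannian manifold $\M$, and let $\Xi\subset\M$ be finite, with fill distance $h$. The space
$$S(\kappa,\Xi):=\operatorname{span}_{\xi\in\Xi}\kappa(\cdot,\xi)$$
has a Lagrange basis $(\chi_\xi)_{\xi\in\Xi}$. We study the interpolation operator and its norm, the Lebesgue constant:
$$I_\Xi f=\sum_{\xi\in\Xi}f(\xi)\chi_\xi,\qquad \cL(\Xi)=\max_x\sum_{\xi\in\Xi}|\chi_\xi(x)|.$$

Hangelbroek, Narcowich and Ward \cite{HNW} found Sobolev kernels for which $\cL(\Xi)$ is bounded on quasiuniform sets. With Sun \cite{HNSW}, they showed that the Lagrange basis of these kernels is $L_p$-stable and that the $L_2$ projector is bounded on every $L_p$. They asked for other kernels with these properties, and the polyharmonic kernels were added in \cite{HNW2}. In each case the kernel inverts a differential operator.

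Much less is known about the Gaussian and the multiquadrics. Experiments of De Marchi and Schaback \cite{DS} indicate that infinitely smooth kernels behave worse, and Vazquez and Bect \cite{VB} raised the boundedness of Lebesgue constants as an open problem in kriging. Equally spaced Gaussians are understood: the norm grows logarithmically on an infinite grid (see \cite{HMNW}), and there is a Runge phenomenon on an interval \cite{PD}. Recently Ehring, Vogel and Haasdonk \cite[Section 6]{EVH} conjectured that Gaussian Lebesgue constants are unbounded even for quasiuniform centers. They also asked for a quantitative lower bound, for the Gaussian and for other infinitely smooth kernels.

The classical model for this question is Faber's theorem \cite{Faber}: no choice of nodes makes polynomial interpolation converge for all continuous functions. Its usual proof averages a projector over a group that preserves its range. Here the range moves with the centers and has no symmetry, and one might hope that a good choice of centers produces a good space.

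Our first goal is to rule this out. We consider kernels $\kappa=F(\sqrt{-\Delta})$ with a positive, nonincreasing symbol $F$. If $F(s)=O(s^{-d-m})$, then along every dense sequence of centers
$$\limsup_{n\to\infty}\cL(\{\xi_1,\dots,\xi_n\})\ge c\log m .$$
So no $C^\infty$ kernel of this form has a convergent interpolation sequence. When $F$ decays at a steady exponential or stretched exponential rate, we obtain $\cL(\Xi)\ge c\log(1/h)$ for \emph{every} set $\Xi$. A variant of the argument treats Gaussians and inverse multiquadrics on any convex body in $\R^d$. This proves the conjecture of \cite{EVH} on such domains, without assuming quasiuniformity.

Our second goal is a converse. We work with mixtures of heat kernels. This class contains the Mat\'ern kernels of every real order and, on spheres, the restrictions of all decaying completely monotone radial functions. Within it, Lebesgue constants are bounded on quasiuniform sets \emph{if and only if}
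\begin{equation}\label{doubling}
F(s)\le C\,F(2s)\qquad\text{for all } s>0 .
\end{equation}
With one more regularity condition, (\ref{doubling}) is equivalent to the existence of any convergent interpolation sequence at all, and it implies the stability and least squares theorems of \cite{HNSW}.

Both halves rest on short ideas. For the lower bounds, we take the function in the native space that is hardest to recover from its values on $\Xi$. It vanishes on $\Xi$, and for a smooth kernel every slight dilation of it is much easier to recover. An average of many localized dilations is then large at one point, small on $\Xi$, and nearly reproduced by $I_\Xi$. For the upper bounds, we have no differential operator to supply an energy estimate. Instead we build up the kernel one dyadic scale at a time and control the change in the inverse.

The article is arranged as follows. Section~\ref{prep} collects background. Section~\ref{upper} treats doubling symbols, and Section~\ref{lower} contains the lower bounds. The main theorems are stated in Section~\ref{main}, with examples on the sphere. Section~\ref{conclusion} lists what remains open. The two dilation lemmas are proved in the Appendix.

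\section{Background and Notation}\label{prep}

\subsection{Positive definite kernels}

Throughout, $\M$ is smooth, compact, connected and without boundary. Let $D=\sqrt{-\Delta}$, with eigenvalues $\lambda_k$ and real orthonormal eigenfunctions $\phi_k$, and let $\Pi_\lambda=\operatorname{span}\{\phi_k:\lambda_k\le\lambda\}$. A \emph{symbol} is a positive, nonincreasing function $F$ on $[0,\infty)$ whose tail
$$V(\lambda):=\int_\lambda^\infty F(s)s^{d-1}\dif s$$
is finite. Its kernel and native space norm are
$$\kappa(x,y)=\sum_kF(\lambda_k)\phi_k(x)\phi_k(y),\qquad \|f\|_\cN^2=\sum_k\frac{|\langle f,\phi_k\rangle|^2}{F(\lambda_k)} .$$
The kernel is continuous, by (\ref{tail}) below, and strictly positive definite. A function is called \emph{doubling} if it satisfies (\ref{doubling}). If $F$ is doubling, so is $V$.

The operator $I_\Xi$ is the orthogonal projector of $\cN$ onto $S(\kappa,\Xi)$. Let
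$$P(\Xi):=\sup\{\|g\|_\infty:\ \|g\|_\cN\le1,\ g|_\Xi=0\}$$
be the maximum of the power function. It is positive and tends to $0$ with the fill distance. Writing $f=I_\Xi f+(f-I_\Xi f)$ gives
\begin{equation}\label{basic}
\|f\|_\infty\le\cL(\Xi)\max_\Xi|f|+P(\Xi)\|f\|_\cN .
\end{equation}
The supremum defining $P(\Xi)$ is attained. So there are a real function $g$ and a point $x_0$ with
\begin{equation}\label{extremal}
g|_\Xi=0,\qquad g(x_0)=\|g\|_\infty=1,\qquad \|g\|_\cN=1/P(\Xi).
\end{equation}

For a sequence of distinct points we write $\Xi_n=\{\xi_1,\dots,\xi_n\}$. We call the sequence \emph{convergent for $\kappa$} if $I_{\Xi_n}f\to f$ uniformly for all $f\in C(\M)$. Since $\cN$ is dense in $C(\M)$, the Banach--Steinhaus theorem shows that this happens exactly when the sequence is dense and $\sup_n\cL(\Xi_n)<\infty$.

\subsection{Manifolds}

The fill distance of $\Xi$ is $h=\max_x\dist(x,\Xi)$. Its separation radius $q$ is half the least distance between two of its points, and $h/q$ is its mesh ratio. A family of sets is \emph{quasiuniform} if the mesh ratios are bounded by some $\rho$, and a sequence is quasiuniform if the sets $\Xi_n$ are. The letters $c,C$ denote positive constants that do not depend on the centers, except through $\rho$ when quasiuniformity is assumed. For a large exponent $N$ put
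$$K_r(x,y):=r^{-d}\bigl(1+\dist(x,y)/r\bigr)^{-N}.$$

\begin{properties}
The following hold on $\M$.
\begin{enumerate}
\item Balls of radius $r\le\operatorname{diam}\M$ have volume comparable to $r^d$. Hence $\#(\Xi\cap B(x,r))\le C(1+r/q)^d$.
\item For each $N$ there is $N'$ with this property. If $\varphi$ is smooth, even and supported in $[-4,4]$, and $0<r\le2$, then the kernel $\Phi$ of $\varphi(rD)$ satisfies
$$|\Phi(x,y)|+r|\nabla_x\Phi(x,y)|\le C\|\varphi\|_{C^{N'}}K_r(x,y).$$
\item Uniformly for $\lambda\ge1$ and for $(x,y)$ in a fixed neighborhood of the diagonal,
$$\sum_{\lambda_k\le\lambda}\phi_k(x)\phi_k(y)=(2\pi)^{-d}\int_{|\omega|\le\lambda}e^{i\omega_1\dist(x,y)}\dif\omega+O(\lambda^{d-1}).$$
\end{enumerate}
\end{properties}

Property 2 is the standard localization estimate; see \cite[Section 4]{GM} and \cite[Section 7]{GP}. Property 3 is H\"ormander's pointwise Weyl law \cite{Hor}; for this form of the main term see \cite[Section 2]{CH}.

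Property 2 gives Bernstein's inequality $\|\nabla g\|_\infty\le C\lambda\|g\|_\infty$ for $g\in\Pi_\lambda$, $\lambda\ge1$. Applying Property 3 on frequency intervals of length one gives
\begin{equation}\label{tail}
\sum_{\lambda_k>\lambda}F(\lambda_k)\phi_k(x)^2\le C\,V(\lambda-1),\qquad\lambda\ge2,
\end{equation}
with $C$ depending only on $\M$. We fix a smooth $\theta\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\theta(2^js)=1$ for $s>0$. By Property 3, the kernel of $\theta(rD)$ is at least $cr^{-d}$ on the diagonal when $r$ is small.

\begin{lemma}\label{zeros}
Let $V$ be doubling, let $\Xi$ be quasiuniform with $h$ small, and put $b=b(h):=h^dV(1/h)$.
\begin{enumerate}
\item[(a)] The eigenvalues of $(\kappa(\xi,\zeta))_{\xi,\zeta\in\Xi}$ are at least $cV(1/h)$.
\item[(b)] If $f\in\cN$ vanishes on $\Xi$, then $\|f\|_2^2\le Cb\|f\|_\cN^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
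(a) Let $\lambda=\Gamma/q$. We have $F(s)\ge\sum_{j\ge0}F(2^{j+1}\lambda)\theta(s/2^j\lambda)$. On $\Xi\times\Xi$, the kernel of $\theta(D/2^j\lambda)$ has diagonal at least $c(2^j\lambda)^d$ and off-diagonal row sums at most $C\Gamma^{-1}(2^j\lambda)^d$. For a large fixed $\Gamma$, the eigenvalues are therefore at least $cV(2\lambda)\ge cV(1/h)$.

(b) Let $\lambda=\epsilon/h$ and write $f=f_0+f_1$, where $f_0$ is the $L_2$ projection of $f$ on $\Pi_\lambda$. By Property 2, the oscillation of $f_0$ on $B(\xi,h)$ is at most $C\epsilon\int K_{1/\lambda}(\xi,y)|f_0(y)|\dif y$. For a small fixed $\epsilon$, Schur's test gives
$$\|f_0\|_2^2\le Ch^d\sum_\xi|f_0(\xi)|^2=Ch^d\sum_\xi|f_1(\xi)|^2 .$$
The last sum is at most $\|f\|_\cN^2$ times the norm of the collocation matrix of the multiplier $F1_{(\lambda,\infty)}$. This multiplier is at most $\sum_{j\ge0}F(2^{j-1}\lambda)\theta(s/2^j\lambda)$, so the norm is at most $CV(\lambda/4)$. Finally, $\|f_1\|_2^2\le F(\lambda)\|f\|_\cN^2$ and $F(\lambda)\le C\lambda^{-d}V(\lambda/2)\le Cb$.
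\end{proof}

\section{Stability for Doubling Symbols}\label{upper}

In this section $\Xi$ is quasiuniform and $h$ is small. We use three assumptions. The first describes the class of kernels.

\begin{assumption}[Heat Mixture]\label{mix}
The symbol has the form $F(s)=\int_{(0,\infty)}e^{-ts^2}\dif\mu(t)$ for a finite positive measure $\mu$.
\end{assumption}

The second will turn out to be necessary.

\begin{assumption}[Doubling]\label{dbl}
The symbol satisfies (\ref{doubling}).
\end{assumption}

These two suffice to bound the Lebesgue constant. They allow kernels that are barely continuous, and kernels whose order changes from one scale to another. For $L_p$ stability we add a lower bound on the order.

\begin{assumption}[H\"older Regularity]\label{holder}
There is $\sigma>d$ such that $F(t)\le C(s/t)^\sigma F(s)$ for $1\le s\le t$.
\end{assumption}

\subsection{Localization of the Lagrange basis}

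Write $w(x,y)=1+\dist(x,y)/h$ and, as before, $b=h^dV(1/h)$.

\begin{proposition}\label{local}
Under Assumptions \ref{mix} and \ref{dbl}, the bounds
\begin{equation}\label{moments}
\sum_{\xi\in\Xi}|\chi_\xi(x)|\,w(x,\xi)^\gamma\le C,\qquad\int_\M|\chi_\xi(x)|\,w(x,\xi)^\gamma\dif x\le Ch^d
\end{equation}
hold with $\gamma=0$. Moreover $\|f-I_\Xi f\|_p\le Cb\|u\|_p$ for $f=F(D)u$ and $1\le p\le\infty$. If Assumption \ref{holder} also holds, then (\ref{moments}) is valid for every $0\le\gamma<\sigma$.
\end{proposition}

\begin{proof}
{\bf Step 1, a linear system.} Let $X$ be the disjoint union of $\M$ and a copy of $\Xi$, with distances measured in $\M$. Give it the measure $\nu$ equal to volume on $\M$ and to $h^d$ at each point of $\Xi$. Put
$$Q:=\frac{F}{F+b},\qquad \bS:=\mathbf E-\bQ .$$
Here $\mathbf E$ is multiplication by the indicator of the part $\M$, and $\bQ$ is the integral operator on $(X,\nu)$ with the kernel of $Q(D)$.

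Suppose that $\bS v$ equals $u$ on $\M$ and $-y$ on $\Xi$, and set
$$s=Q(D)\Bigl(v|_\M+h^d\sum_\xi v(\xi)\delta_\xi\Bigr).$$
Then $v|_\M=u+s$ and $s|_\Xi=y$. Since $Q/(1-Q)=F/b$, it follows that $bs\in F(D)u+S(\kappa,\Xi)$. If $u=0$, then $s=\sum y_\xi\chi_\xi$. If $y=0$, then $bs=f-I_\Xi f$ with $f=F(D)u$.

For an operator $T$ that is the sum of multiplication by $m$ and an integral operator with kernel $t$, define the submultiplicative norm
$$\row{T}:=\sup|m|+\sup_{x}\int_X|t(x,y)|\,w(x,y)^\gamma\dif\nu(y).$$
Since $\bS$ is symmetric, all the assertions follow from $\row{\bS^{-1}}\le C$.

{\bf Step 2, splitting into scales.} Differentiating under the integral in Assumption \ref{mix} gives $s^k|F^{(k)}(s)|\le C_k(F(s/2)-F(s))$ for $k\ge1$. The chain rule and doubling then give
\begin{equation}\label{deriv}
s^k|Q^{(k)}(s)|\le C_k\frac{b\,(F(s/2)-F(s))}{(F(s)+b)^2}\le C_k\bigl(Q(s/2)-Q(s)\bigr).
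\end{equation}
Let $r_j=2^jh$, and let $j_1$ be the first index with $r_{j_1}\ge1$. For integers $j<j_1$ put
$$Q_j(\lambda)=-\int_\lambda^\infty Q'(s)\theta(r_js)\dif s,\qquad a_j=Q\Bigl(\frac1{4r_j}\Bigr)-Q\Bigl(\frac2{r_j}\Bigr).$$
Let $Q_{j_1}=Q-\sum_{j<j_1}Q_j$ and $a_{j_1}=Q(0)-Q(2)$. All the $Q_j$ are nonnegative, so the corresponding operators $\bQ_j$ on $X$ are positive semidefinite. Their kernels satisfy
\begin{equation}\label{pieces}
|Q_j(x,y)|+r_j|\nabla_xQ_j(x,y)|\le Ca_jK_{r_j}(x,y),
\end{equation}
where we take $N>\gamma+2d+1$. For $j<j_1$ this follows from (\ref{deriv}) and Property 2. The last piece involves only the eigenvalues below $2$, and it is bounded by $a_{j_1}$.

By telescoping and doubling,
\begin{equation}\label{sums}
\sum_ja_j\le4,\qquad\sum_{i\le j}2^{-id}a_i\le C\alpha_j\quad(j\le0),\qquad\text{where }\alpha_j:=\frac{V(1/r_j)}{V(1/h)}\le1 .
\end{equation}
Doubling also gives $b\ge cF(1/h)$. Under Assumption \ref{holder} we have $b\le CF(1/h)$ as well, and the inequalities $Q\le F/b$ and $1-Q\le b/F$ yield
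\begin{equation}\label{geom}
a_j\le C2^{-|j|\sigma}.
\end{equation}

We write the partial sums in block form with respect to $\M$ and $\Xi$:
$$\bS_j:=\mathbf E-\sum_{i\le j}\bQ_i=\begin{pmatrix}1-U_j&-B_j\\-B_j^*&-A_j\end{pmatrix},\qquad W_j:=U_j-B_jA_j^{-1}B_j^* .$$
To invert $\bS_j$ it suffices to invert $A_j$ and the Schur complement $1-W_j$.

{\bf Step 3, the finest scales.} For $j\le0$, (\ref{pieces}) and (\ref{sums}) give
$$\row{U_j}+\row{B_j^*}\le C2^{jd}\alpha_j,\qquad\row{B_j}\le C\alpha_j ,$$
and the off-diagonal part of $A_j$ has norm at most $C2^j\alpha_j$. On $[1/r_j,\infty)$ we have $\sum_{i\le j}Q_i=Q\ge cF/b$. As in Lemma \ref{zeros}(a), the diagonal entries of $A_j$ are therefore at least $c\alpha_j$.

None of these constants depends on $j$. So we can fix $j_0<0$, independent of $\Xi$, such that $\row{A_{j_0}^{-1}}\le C/\alpha_{j_0}$ and $\row{W_{j_0}}\le C2^{j_0d}\le1/2$. By doubling, $\alpha_{j_0}\ge c$. Hence $A_{j_0}\ge c$ and $\row{\bS_{j_0}^{-1}}\le C$.

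{\bf Step 4, inversion on $L_2$.} Let $j_0\le j\le j_1$. The operators $\bS_j$ are uniformly bounded on $L_2(\nu)$ by (\ref{sums}), and $A_j\ge A_{j_0}\ge c$. The number $\langle W_ju,u\rangle$ is the minimum of $\sum_{i\le j}\langle\bQ_iv,v\rangle$ over all $v$ with $v|_\M=u$. Thus $0\le W_j\le W_{j_1}$.

The function $g=W_{j_1}u$ vanishes on $\Xi$, and it is the image under $Q(D)$ of $u$ plus a measure on $\Xi$. By Lemma \ref{zeros}(b),
$$\langle g,u\rangle=\sum_k\frac{|\langle g,\phi_k\rangle|^2}{Q(\lambda_k)}=\|g\|_2^2+b\|g\|_\cN^2\ge(1+c)\|g\|_2^2 .$$
So $W_{j_1}\le(1+c)^{-1}$, and the inverses $\bS_j^{-1}$ are uniformly bounded on $L_2(\nu)$.

{\bf Step 5, adding one scale.} For $j_0<j\le j_1$ we have
\begin{equation}\label{resolvent}
\bS_j^{-1}=\bS_{j-1}^{-1}\bigl(1+\bQ_j\bS_j^{-1}\bigr).
\end{equation}
The row of $\bQ_j\bS_j^{-1}$ at $x$ is $v=\bS_j^{-1}Q_j(x,\cdot)$. We estimate it by conjugating with a weight, in the manner of Combes and Thomas \cite{CT}. Let $\omega(y)=(1+\epsilon\dist(x,y)/r_j)^{\gamma+d}$ with $0<\epsilon\le1$. Then
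$$|\omega(y)/\omega(z)-1|\le C\epsilon\,(1+\dist(y,z)/r_j)^{\gamma+d}.$$
Only scales $r_i\le r_j$ occur in $\bS_j$. So (\ref{pieces}), (\ref{sums}) and Schur's test show that $\omega\bS_j\omega^{-1}-\bS_j$ has norm at most $C\epsilon$ on $L_2(\nu)$. For a small fixed $\epsilon$, Step 4 gives
$$\|\omega v\|_{L_2(\nu)}\le C\|\omega\,Q_j(x,\cdot)\|_{L_2(\nu)}\le Ca_jr_j^{-d/2}.$$
By the Cauchy--Schwarz inequality, $\row{\bQ_j\bS_j^{-1}}\le Ca_j(1+2^j)^\gamma$. Iterating (\ref{resolvent}), we obtain
$$\row{\bS^{-1}}\le C\prod_{j_0<j\le j_1}\bigl(1+Ca_j(1+2^j)^\gamma\bigr).$$
The product is bounded when $\gamma=0$ by (\ref{sums}), and when $\gamma<\sigma$ by (\ref{geom}).
\end{proof}

\subsection{Condition numbers and the $L_2$-projector}

We now follow the route of \cite{HNSW} from a local basis to a bounded projector, with (\ref{moments}) in place of exponential decay.

\begin{proposition}\label{projector}
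Under Assumptions \ref{mix}, \ref{dbl} and \ref{holder}, for $1\le p\le\infty$ and $s\in S(\kappa,\Xi)$,
\begin{equation}\label{stable}
c\,h^{d/p}\|s|_\Xi\|_{\ell_p}\le\|s\|_p\le C\,h^{d/p}\|s|_\Xi\|_{\ell_p}.
\end{equation}
The $L_2$ projector $T_\Xi$ onto $S(\kappa,\Xi)$ has norm at most $C$ on every $L_p$.
\end{proposition}

\begin{proof}
The upper bound follows from (\ref{moments}). For the lower bound, let $y=s|_\Xi$. Step 1 writes $s=\bQ v$ with $\|v\|_{L_p(\nu)}\le Ch^{d/p}\|y\|_{\ell_p}$. If $x\in B(\xi,\tau q)$ and $\tau\le1$, then (\ref{pieces}) gives
$$|s(x)-y_\xi|\le C\sum_ja_j\min(1,\tau2^{-j})\max(1,2^{-jd})\int_XK_{\max(r_j,h)}(\xi,z)|v(z)|\dif\nu(z).$$
By (\ref{geom}) and Schur's test, the right side has $\ell_p$ norm $o(1)\|y\|_{\ell_p}$ as $\tau\to0$, uniformly in $\Xi$ and $p$. Fix a small $\tau$ and restrict $s$ to the disjoint balls $B(\xi,\tau q)$. This proves (\ref{stable}).

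The Gram matrix $\mathbf G=(h^{-d}\langle\chi_\xi,\chi_\zeta\rangle)$ therefore satisfies $\mathbf G\ge c$. By (\ref{moments}) with $\gamma=d$, we have $\sum_\zeta|\mathbf G(\xi,\zeta)|w(\xi,\zeta)^d\le C$. Conjugate it with $\omega(\zeta)=(1+\epsilon\dist(\xi,\zeta)/h)^d$, as in Step 5. This gives $\|\omega\,\mathbf G^{-1}(\xi,\cdot)\|_{\ell_2}\le C$, so the rows of $\mathbf G^{-1}$ are bounded in $\ell_1$. The formula
$$T_\Xi f=\sum_{\xi,\zeta}\chi_\xi\,\mathbf G^{-1}(\xi,\zeta)\,h^{-d}\langle f,\chi_\zeta\rangle$$
and (\ref{moments}) now bound $T_\Xi$ on $L_\infty$. Duality and interpolation give the other values of $p$.
\end{proof}

\section{Lower Bounds for the Lebesgue Constant}\label{lower}

None of the assumptions of Section \ref{upper} is in force here.

\subsection{Arbitrary centers}

The main tool says that the zero set of a bandlimited function is a poor norming set, even for a slightly smaller bandwidth. On the real line, Olevskii and Ulanovskii \cite{OU} found the related logarithmic growth of Beurling's sampling constant near the critical density. The proof is postponed to the Appendix.

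\begin{lemma}\label{dilation}
There are $c_0\in(0,1/2]$, $\eta_0>0$ and $C$, depending only on $\M$, with the following property. Let $\lambda^{-c_0}\le\eta\le\eta_0$, let $g\in\Pi_\lambda$ be real with $\|g\|_\infty=1$, and let $z\in\M$. Then there is $f\in\Pi_{(1-2\eta)\lambda}$ such that $\|f\|_\infty\ge1/2$, $\|f\|_2^2\le C(\eta\lambda)^{-d}$, and
$$|f(x)|\le\frac{C}{\log(1/\eta)}\qquad\text{whenever }x=z\text{ or }|g(x)|\le\eta^2 .$$
\end{lemma}

The extra point $z$ allows for a large drop in $P$ when a single center is added. In what follows we decrease $\eta_0$ when needed, in a way that depends only on $\M$.

\begin{proposition}\label{cliff}
Let $\lambda^{-c_0}\le\eta\le\eta_0$ and $\Xi'=\Xi\cup\{z\}$, where $z\in\Xi$ is permitted. Suppose that
\begin{equation}\label{window}
V((1-\eta)\lambda)\le\eta^5P(\Xi)^2\quad\text{and}\quad P(\Xi')^2\le\eta^{d+1}\lambda^dF((1-2\eta)\lambda).
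\end{equation}
Then $\cL(\Xi')\ge c\log(1/\eta)$, and the fill distance of $\Xi$ is at least $c/\lambda$. The constant depends only on $\M$.
\end{proposition}

\begin{proof}
Take $g$ from (\ref{extremal}), and let $g_0$ be its $L_2$ projection on $\Pi_\lambda$. Since $\eta\lambda\ge1$, (\ref{tail}) and (\ref{window}) give
$$\|g-g_0\|_\infty\le CV(\lambda-1)^{1/2}/P(\Xi)\le C\eta^{5/2}.$$
So $g_0/\|g_0\|_\infty$ has modulus at most $\eta^2$ on $\Xi$. The bound on the fill distance follows from Bernstein's inequality.

Apply Lemma \ref{dilation} to this function. The resulting $f$ satisfies
$$P(\Xi')^2\|f\|_\cN^2\le P(\Xi')^2\,\frac{C(\eta\lambda)^{-d}}{F((1-2\eta)\lambda)}\le C\eta .$$
Now (\ref{basic}) reads $1/2\le C\cL(\Xi')/\log(1/\eta)+C\sqrt\eta$.
\end{proof}

\begin{proposition}\label{nested}
Suppose that $L:=\limsup\cL(\Xi_n)$ is finite for some dense sequence. Then $V$ is doubling, and $V(\lambda)\ge\lambda^{-\exp(CL)}$ for large $\lambda$, where $C$ depends only on $\M$.
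\end{proposition}

\begin{proof}
Since $L\ge1$, we can choose $\eta=e^{-C'L}\le\eta_0$ so that the bound $c\log(1/\eta)$ of Proposition \ref{cliff} exceeds $L$. Put $\ell(\lambda)=\eta^{d+1}\lambda^dF((1-2\eta)\lambda)$, which tends to $0$. We claim that
$$\eta^5\ell(\lambda)\le V((1-\eta)\lambda)\qquad\text{for all large }\lambda .$$
Suppose this fails at $\lambda$, and let $n$ be the first index with $P(\Xi_n)^2\le\ell(\lambda)$. Then (\ref{window}) holds for $\Xi=\Xi_{n-1}$ and $\Xi'=\Xi_n$, so $\cL(\Xi_n)\ge c\log(1/\eta)>L$. Since $n\to\infty$ with $\lambda$, the claim follows.

For large $\lambda$, the claim and the monotonicity of $F$ give
$$V((1-2\eta)\lambda)\le V((1-\eta)\lambda)+\eta\lambda^dF((1-2\eta)\lambda)\le(1+\eta^{-d-5})\,V((1-\eta)\lambda).$$
Iterating this inequality shows that $V$ is doubling and that $V(\lambda)\ge\lambda^{-1/\eta^2}$ for large $\lambda$.
\end{proof}

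\subsection{Quasiuniform centers}

For very rough kernels, $V$ can be doubling while $F$ is not. In that case $I_\Xi$ imitates a sharp spectral cutoff at suitable scales, and we can test it on Fej\'er's polynomials, as in the classical proof of Faber's theorem.

\begin{proposition}\label{necessary}
If some quasiuniform sequence is convergent for $\kappa$, then $F$ is doubling.
\end{proposition}

\begin{proof}
Let $L=\sup_n\cL(\Xi_n)$. By Proposition \ref{nested}, $V$ is doubling, so Lemma \ref{zeros} applies. Adding one point divides the fill distance by at most $3$. Hence the numbers $b$ attached to the sets $\Xi_n$ decrease to $0$ with bounded successive ratios.

Suppose that $F$ is not doubling. Fix an integer $J$ and put $\eta=1/(6J)$. Along some sequence $\lambda\to\infty$ we have
$$A^2:=F((1-\eta)\lambda)/F(\lambda)\to\infty .$$
For each such $\lambda$ choose $\Xi=\Xi_n$ with $b$ comparable to $AF(\lambda)$. Eventually $h\le1/\lambda$, since otherwise $b\ge\lambda^{-d}V(\lambda)\ge cF(\lambda/2)\ge cA^2F(\lambda)$.

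Fix normal coordinates and a smooth, compactly supported, nonzero function $\psi$ with $0\le\psi\le1$. Set
$$u_j(x)=\psi(\sqrt\lambda\,x)\,e^{i\mu_jx_1},\qquad\mu_j=(1+3j\eta)\lambda,\qquad0<|j|\le J .$$
These functions are supported in a set of volume $O(v)$, where $v=\lambda^{-d/2}$, and $(D^2-\mu_j^2)u_j=O(\lambda^{3/2})$. Let $\Phi_\pm=\varphi_\pm(D/\lambda)$, where $\varphi_-$ falls smoothly from $1$ to $0$ on $[1-2\eta,1-\eta]$ and $\varphi_+$ does so on $[1,1+\eta]$.

By Property 2 and a dyadic decomposition, the multipliers $(1-\Phi_-)/(D^2-\mu_j^2)$ for $j<0$ and $\Phi_+/(D^2-\mu_j^2)$ for $j>0$ have norm $O(\lambda^{-2})$ on $L_1$ and $L_\infty$. Therefore
$$\|u_j-\Phi_-u_j\|_\infty=o(1)\quad(j<0),\qquad\|\Phi_+u_j\|_1=o(v)\quad(j>0).$$
Parts (b) and (a) of Lemma \ref{zeros} give, respectively,
\begin{align*}
\|(1-I_\Xi)\Phi_-u_j\|_2^2&\le Cb\|\Phi_-u_j\|_\cN^2\le Cv/A,\\
\|(1-\Phi_+)I_\Xi u_j\|_2^2&\le F(\lambda)\|I_\Xi u_j\|_\cN^2\le CF(\lambda)v/b\le Cv/A .
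\end{align*}
Since $I_\Xi$ is bounded on $C(\M)$, we conclude that $\langle I_\Xi u_j,u_j\rangle$ equals $\|u_j\|_2^2+o(v)$ for $j<0$ and $o(v)$ for $j>0$.

For each $y$, the function $f_y=\sum_jj^{-1}\overline{u_j(y)}\,u_j$ is bounded by $C\psi(\sqrt\lambda\,y)$, because the sums $\sum_{j=1}^Jj^{-1}\sin jt$ are uniformly bounded. Thus
$$cv\log J-o(v)\le\Bigl|\sum_jj^{-1}\langle I_\Xi u_j,u_j\rangle\Bigr|=\Bigl|\int(I_\Xi f_y)(y)\dif y\Bigr|\le CLv .$$
Here $c$ and $C$ do not depend on $J$, so a large $J$ gives a contradiction.
\end{proof}

\subsection{Convex bodies}\label{convexsec}

Let $\Omega\subset\R^d$ be compact and convex, with nonempty interior, and let
\begin{equation}\label{rbf}
\kappa(x,y)=e^{-a|x-y|^2}\qquad\text{or}\qquad\kappa(x,y)=(a+|x-y|^2)^{-\beta},\qquad a,\beta>0 .
\end{equation}
In this subsection $\cN$ is the native space on $\R^d$, while $h$, $\cL$ and $P$ refer to $\Omega$. Statements (\ref{basic}) and (\ref{extremal}) remain valid.

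The point $x_0$ may now lie on the boundary, where the centers may cluster. The appropriate distance is Dubiner's,
$$\varrho(x,y)=\max_{|e|=1}\Bigl|\sqrt{l_e(x)}-\sqrt{l_e(y)}\Bigr|,\qquad l_e(x)=e\cdot x-\min_{z\in\Omega}e\cdot z .$$
We use two theorems of Dai and Prymak \cite[Section 2]{DP}, with constants depending on $\Omega$.
\begin{itemize}
\item A polynomial $p$ of degree at most $n$ satisfies $|p(x)-p(y)|\le Cn\varrho(x,y)\max_\Omega|p|$ on $\Omega$.
\item For $x\in\Omega$ and $n\ge1$ there is a polynomial $\psi$ of degree at most $n$ with $\psi(x)=1$ and $0\le\psi(y)\le C\exp\bigl(-c\sqrt{n\varrho(x,y)}\bigr)$ on $\Omega$.
\end{itemize}
We also use Markov's inequality $\max_\Omega|\nabla p|\le Cn^2\max_\Omega|p|$; see \cite{Wil}.

Translate so that $x_0=0$, and write $P(\Xi)=e^{-t}$. Then $t$ is large when $h$ is small. The next lemma is proved in the Appendix.

\begin{lemma}\label{contract}
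For large $t$ there is a polynomial $p$ of degree at most $Ct$, with $|p|\le C$ on $\Omega$, $|p|\le e^{-t}$ on $\Xi$ and $p(0)\ge1/2$, that has the following property. Let $t^{-1/4}\le\delta\le(\log t)^{-3}$. Let $\psi$ be a polynomial of degree at most $n=\lfloor\delta^2t\rfloor$, with $\psi(0)=1$ and $|\psi|\le C$ on $\Omega$. Then there is $f_\delta\in\cN$ with
$$f_\delta(0)=1,\qquad\|f_\delta\|_\cN\le e^t/2,\qquad|f_\delta(x)|\le|\psi(x)|\bigl(|p((1-\delta)x)|+e^{-t}\bigr)\quad(x\in\Omega).$$
\end{lemma}

\begin{proposition}\label{convex}
Every finite $\Xi\subset\Omega$ with small fill distance satisfies $\cL(\Xi)\ge c\log\log(1/h)$.
\end{proposition}

\begin{proof}
For $r,s\ge0$, not both zero,
$$\bigl|\sqrt{(1-\delta)r+\delta s}-\sqrt r\bigr|\le\frac{\delta|r-s|}{\sqrt{\delta s}+\sqrt{\delta r}}=\sqrt\delta\,|\sqrt r-\sqrt s| .$$
Hence $\varrho(x,(1-\delta)x)\le\sqrt\delta\,\varrho(0,x)$. In Lemma \ref{contract}, take $\psi$ to be the Dai--Prymak polynomial centered at $0$. For $\xi\in\Xi$ and $u=t\varrho(0,\xi)$ we obtain
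$$|f_\delta(\xi)|\le C\bigl(\min(1,\sqrt\delta\,u)+e^{-t}\bigr)e^{-c\delta\sqrt u}.$$
This is always at most $C$, and it is at most $C\delta^{1/4}$ unless $\delta^{-1/4}<u<\delta^{-3}$.

Let $\delta$ run through the numbers $(\log t)^{-3\cdot13^i}$, $i\ge0$, that are at least $t^{-1/4}$. There are $J\ge c\log\log t$ of them, and their exceptional ranges of $u$ are disjoint. So the average $f$ of the $f_\delta$ satisfies $f(0)=1$, $\|f\|_\cN\le e^t/2$ and $|f|\le C/J$ on $\Xi$. By (\ref{basic}), $\cL(\Xi)\ge cJ$. Finally, Markov's inequality for $p$ gives $t^2h\ge c$.
\end{proof}

\section{Main Results}\label{main}

We begin with the analogue of Faber's theorem. It makes no assumption on the spacing of the centers.

\begin{theorem}\label{faber}
In (a) and (b), let $\kappa$ be the kernel of a symbol $F$ on a closed manifold $\M$.
\begin{enumerate}
\item[(a)] If $F(s)=O(s^{-d-m})$ with $m\ge2$, then every dense sequence satisfies $\limsup\cL(\Xi_n)\ge c\log m$, where $c$ depends only on $\M$. In particular, if $\kappa\in C^\infty(\M\times\M)$, then no sequence is convergent for $\kappa$.
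\item[(b)] Suppose that $F(t)\le CF(s)\exp(-c(t^\alpha-s^\alpha))$ for $0\le s\le t$ and some $\alpha\in(0,1]$. Then every finite $\Xi\subset\M$ with small fill distance satisfies
$$\cL(\Xi)\ge c\log(1/h).$$
\item[(c)] For the kernels (\ref{rbf}) on a convex body, every finite $\Xi$ with small fill distance satisfies
$$\cL(\Xi)\ge c\log\log(1/h).$$
\end{enumerate}
In cases (b) and (c), for every sequence of finite sets, nested or not, there is a continuous function whose interpolants do not converge to it uniformly.
\end{theorem}

\begin{proof}
(a) We have $V(\lambda)=O(\lambda^{-m})$, so Proposition \ref{nested} gives $m\le\exp(CL)$. If $\kappa$ is smooth, the coefficients $F(\lambda_k)$ decay faster than every power. So does $F$, since it is monotone and the gaps between eigenvalues are bounded.

(b) Let $\eta=\lambda^{-\epsilon}$ with $\epsilon=\min(c_0,\alpha/2)$, and put $\ell(\lambda)=\eta^{d+1}\lambda^dF((1-2\eta)\lambda)$. For large $\lambda$, the point at which $F$ is evaluated in $\ell(\lambda+1)$ lies at least $\lambda^{1-\epsilon}/2$ to the left of $(1-\eta)\lambda$. The hypothesis therefore gives
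$$V((1-\eta)\lambda)\le\lambda^C\exp(-c\lambda^{\alpha/2})\,\ell(\lambda+1)\le\eta^5\ell(\lambda+1).$$
Take the largest integer $\lambda$ with $\ell(\lambda)\ge P(\Xi)^2$; it is large when $h$ is small. Then (\ref{window}) holds with $\Xi'=\Xi$. Proposition \ref{cliff} gives $\cL(\Xi)\ge c\log\lambda$ and $\lambda\ge c/h$.

Part (c) is Proposition \ref{convex}. For the last assertion, apply the Banach--Steinhaus theorem if the fill distances tend to $0$. Otherwise infinitely many of the sets miss a fixed ball, and a function supported in that ball is not recovered.
\end{proof}

Combining the two halves of the article gives the classification.

\begin{theorem}\label{classification}
Let $\kappa$ be a kernel on a closed manifold whose symbol satisfies Assumption \ref{mix}. The following are equivalent.
\begin{enumerate}
\item[(i)] The symbol is doubling.
\item[(ii)] For every $\rho$, the Lebesgue constants of the sets with mesh ratio at most $\rho$ are uniformly bounded.
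\item[(iii)] Some quasiuniform sequence is convergent for $\kappa$.
\end{enumerate}
Under Assumption \ref{holder}, they are also equivalent to:
\begin{enumerate}
\item[(iv)] Some sequence of centers is convergent for $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{local} shows that (i) implies (ii) for small $h$. The remaining sets have separation bounded below, and compactness covers them. Choosing each point as far as possible from its predecessors produces a dense sequence with mesh ratio at most $2$, so (ii) implies (iii). By Proposition \ref{necessary}, (iii) implies (i).

Clearly (iii) implies (iv). If (iv) holds, $V$ is doubling by Proposition \ref{nested}. Under Assumption \ref{holder} we have $cF(2s)\le s^{-d}V(s)\le CF(s)$ for $s\ge1$, so $F$ is doubling.
\end{proof}

Thus a single convergent sequence, however irregular, forces stability on all quasiuniform sets.

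\begin{corollary}\label{all}
Let Assumptions \ref{mix} and \ref{holder} hold, and suppose that some sequence is convergent for $\kappa$. Let $\Xi$ be quasiuniform with $h$ small. Then the Lagrange basis is local in the sense of (\ref{moments}) for all $\gamma<\sigma$, and stable in the sense of (\ref{stable}). The projector $T_\Xi$ is uniformly bounded on every $L_p$, and
$$\|f-I_\Xi f\|_p+\|f-T_\Xi f\|_p\le C\,F(1/h)\,\|F(D)^{-1}f\|_p,\qquad1\le p\le\infty .$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{classification} and Propositions \ref{local} and \ref{projector}. Use $b\le CF(1/h)$ and $f-T_\Xi f=(1-T_\Xi)(f-I_\Xi f)$.
\end{proof}

\subsection{Example: radial kernels on $\mathbb S^d$}

On the spherical harmonics of degree $l$, the Gaussian $e^{-a|x-y|^2}$ has coefficient $c(a,d)\,I_\nu(2a)$. Here $I_\nu$ is the modified Bessel function and $\nu=l+(d-1)/2$, so that $\nu^2=\lambda^2+(d-1)^2/4$ for the corresponding eigenvalue $\lambda$ of $D$. Hartman and Watson \cite{HW} proved that $I_\nu(2a)$ is a completely monotone function of $\nu^2$. Hence the restriction to $\mathbb S^d$ of
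$$\int_{(0,\infty)}e^{-a|x-y|^2}\dif\tau(a)$$
satisfies Assumption \ref{mix} for every nonzero, finite, positive measure $\tau$. Theorem \ref{classification} therefore applies to restricted Mat\'ern, powered exponential and inverse multiquadric kernels.

The inverse multiquadrics are smooth, so they have no convergent sequence. For the Gaussian, the inequality $I_{\nu+1}(2a)\le aI_\nu(2a)/(\nu+1)$ verifies the hypothesis of Theorem \ref{faber}(b). The Poisson and heat kernels satisfy it too. The order $\log(1/h)$ is the one known for cardinal Gaussian interpolation on the line \cite{HMNW}.

In the other direction, let $d\ge2$. The Green's functions $G_\beta$ of \cite{HNSW} have symbol $(s^2+(d-1)^2/4)^{-\beta/2}$. For every real $\beta>d$ they satisfy all three assumptions, and Corollary \ref{all} gives the rate $h^\beta$ in every $L_p$. The same holds for $(1-\Delta)^{-\beta/2}$ on any closed manifold.

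\section{Conclusion}\label{conclusion}

Some limits of these results should be recorded. The localization (\ref{moments}) is algebraic, and we do not claim the exponential decay conjectured in \cite{HNSW}. Symbols that are not monotone are not treated. We do not know whether Assumption \ref{holder} is needed for the equivalence with (iv). Two further questions seem the most important.

{\bf 1. Least squares.} Our lower bounds use the optimality of $I_\Xi$ in the native space, so they say nothing about $T_\Xi$.

\begin{conjecture}
Under the hypothesis of Theorem \ref{faber}(b), the $L_\infty$ norm of $T_\Xi$ tends to infinity as $h\to0$, uniformly over all sets of centers.
\end{conjecture}

{\bf 2. Domains with boundary.} The second logarithm in Theorem \ref{faber}(c) appears because a dilation by $\delta$ can move a boundary point by $\sqrt\delta$ in Dubiner's distance.

\begin{conjecture}
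For the kernels (\ref{rbf}) on any bounded Lipschitz domain, $\cL(\Xi)\ge c\log(1/h)$.
\end{conjecture}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{dilation}]
We may assume that $g(x_0)=1$. Put $x(y)=\operatorname{Exp}_{x_0}(y/\lambda)$ and $R=\lambda^{1/(d+3)}$. Call a quantity \emph{negligible} if it is at most $C\eta^{-C}/R$, with $C$ depending only on $\M$. Only finitely many such bounds occur below, so we can choose $c_0$ and $\eta_0$ to make each of them at most $\eta^3$.

{\bf Step 1, passing to $\R^d$.} For $1/2\le a\le1$ choose a smooth even function $\varphi_a$ that equals $1$ on $[0,a]$, decreases to $0$ on $[a,a+\eta]$, vanishes beyond, and has $k$th derivative $O(\eta^{-k})$. Let $\Phi_a=\varphi_a(D/\lambda)$, and let $\check\varphi_a$ be the inverse Fourier transform of $\varphi_a(|\cdot|)$ on $\R^d$. Then $\check\varphi_a$ is uniformly bounded and Lipschitz, and $\|\check\varphi_a\|_1\le C\eta^{-C}$.

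For $|y|,|y'|\le3R$ we have $\lambda\dist(x(y),x(y'))=|y-y'|+O(R^3/\lambda^2)$, and the volume element is $\lambda^{-d}(1+O(R^2/\lambda^2))\dif y$. Integrating Property 3 against $-\varphi_a'$ gives
$$\lambda^{-d}\Phi_a(x(y),x(y'))=\check\varphi_a(y-y')+O(1/\lambda).$$
By Property 2, the integral of $|\Phi_a(x,\cdot)|$ outside $B(x,R/\lambda)$ is negligible. Given $u$ on $\M$ with $|u|\le1$, let $\tilde u(y)=u(x(y))$ for $|y|\le3R$ and $\tilde u=0$ elsewhere. It follows that
\begin{equation}\label{transfer}
\Phi_au(x(y))-(\check\varphi_a*\tilde u)(y)\quad\text{is negligible for }|y|\le2R .
\end{equation}
In particular, $G=\check\varphi_1*\tilde g$ has spectrum in the ball of radius $1+\eta$, is bounded by $C\eta^{-C}$, and differs negligibly from $g(x(y))$ for $|y|\le2R$.

{\bf Step 2, one more zero.} Fix a real Schwartz function $\psi$ with spectrum in the unit ball and $\psi(0)=\|\psi\|_\infty=1$. If $z=x(z')$ with $|z'|\le2R$, use this $z'$; otherwise put $z'=0$. Let
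$$G_1(y)=G(y)\,\psi(\eta y)\sin\bigl(\eta(y_1-z'_1)\bigr).$$
By Bernstein's inequality for $g$, we have $G\ge1/2$ on a ball of fixed radius about $0$. So $\sup|G_1|\ge c\eta$. Since $G_1$ is negligible for $|y|\ge R/2$, the supremum is attained at a point $y^*$ with $|y^*|<R/2$. The function $H=G_1/G_1(y^*)$ has spectrum in the ball of radius $1+3\eta$ and satisfies
$$H(y^*)=\|H\|_\infty=1,\qquad|\nabla H|\le2,\qquad H(z')=0,\qquad|H|\le C|G|/\eta .$$

{\bf Step 3, averaging dilations.} Let $\delta$ run through the powers of $2$ in $[12\eta,1/2]$. There are $J\ge c\log(1/\eta)$ of them. Define
$$v(y)=\frac1J\sum_\delta H\bigl(y^*+(1-\delta)(y-y^*)\bigr)\,\psi\bigl(\delta(y-y^*)/2\bigr).$$
Each term has spectrum in a ball of radius $(1-\delta)(1+3\eta)+\delta/2\le1-3\eta$. Also $v(y^*)=1$, $|v|\le1$, and $|v(y)|\le C(1+\eta|y-y^*|)^{-d-1}$. The gradient bound for $H$ gives the essential estimate
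\begin{equation}\label{essential}
|v(y)|\le|H(y)|+\frac2J\sum_\delta\delta|y-y^*|\,\bigl|\psi\bigl(\delta(y-y^*)/2\bigr)\bigr|\le|H(y)|+\frac CJ .
\end{equation}

{\bf Step 4, returning to $\M$.} Let $u(x(y))=v(y)$ for $|y|\le R$, let $u=0$ elsewhere, and put $f=\Phi_{1-3\eta}u$. Then $f\in\Pi_{(1-2\eta)\lambda}$ and $\|f\|_2^2\le\|u\|_2^2\le C(\eta\lambda)^{-d}$.

We have $\check\varphi_{1-3\eta}*v=v$, and $v-\tilde u$ is negligible. By (\ref{transfer}), $f(x(y))-v(y)$ is negligible for $|y|\le2R$. In particular $f(x(y^*))\ge1/2$. Outside $B(x_0,2R/\lambda)$, the function $f$ itself is negligible. Finally, if $|y|\le2R$ and either $x(y)=z$ or $|g(x(y))|\le\eta^2$, then $|H(y)|\le C\eta$, and (\ref{essential}) gives the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contract}]
After rescaling $\Omega$, the kernel is a multiple of $e^{-|x-y|^2/2}$ or of $(4+|x-y|^2)^{-\beta}$, and we may take the multiple to be $1$. Let $g$ be as in (\ref{extremal}). Since $\Omega$ contains a ball, the absolute values of the coefficients of $\psi$ have sum at most $C^n$.

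{\bf Case 1, the Gaussian.} The native space consists of the functions $e^{-|x|^2/2}G$, where $G=\sum G_\alpha x^\alpha$ has finite norm $\|G\|^2=\sum\alpha!\,|G_\alpha|^2$; see \cite{SHS}. Write $g$ in this form, so that $\|G\|=e^t$. The homogeneous part of $G$ of degree $j$ is bounded by $e^t|x|^j/\sqrt{j!}$. Hence the Taylor polynomial $p$ of $G$ of degree $\lceil t\rceil$ is within $e^{-t}$ of $G$ on $\Omega$, and it has the stated bounds.

Repeated use of Markov's inequality gives
$$\sum_{|\alpha|=j}\alpha!\,|p_\alpha|^2=\sum_{|\alpha|=j}\frac{|\partial^\alpha p(0)|^2}{\alpha!}\le C(Ct^4)^j .$$
So the degrees $j\le n_0:=t/(6\log t)$ contribute at most $e^t$ to $\|p\|^2$. Dilation multiplies the part of degree $j$ by $(1-\delta)^j$, and therefore
$$\|p((1-\delta)\,\cdot\,)\|^2\le e^t+e^{2t-2\delta n_0}\le2e^{2t-2\delta n_0}.$$
Multiplication by a coordinate has norm at most $\sqrt{k+1}$ on polynomials of degree $k$. So multiplication by $\psi$ increases the norm by a factor of at most $(Ct)^n$. Since $\delta\le(\log t)^{-3}$, this factor is $e^{o(\delta n_0)}$, while $\delta n_0\to\infty$. We may thus take
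$$f_\delta(x)=e^{-|x|^2/2}\,\psi(x)\,p((1-\delta)x).$$

{\bf Case 2, the inverse multiquadric.} By the Fourier description of $\cN$ and the Cauchy--Schwarz inequality, $g$ extends holomorphically to the tube $\{x+iy:|y|<1\}$, with $|g(x+iy)|\le e^t(4-4|y|^2)^{-\beta/2}$. Truncating its Chebyshev expansion on a cube containing $\Omega$ gives a polynomial $p$ of degree at most $Ct$ with $|p-g|\le e^{-t}$ on $\Omega$. Define
$$f_\delta(z)=g((1-\delta)z)\,\psi(z)\,e^{-nz\cdot z}.$$
Only the bound on its native norm needs proof.

For $z=x+iy$ with $|y|\le2$, we have $|\psi(z)e^{-nz\cdot z}|\le e^{C_0n-n|x|^2/2}$. Fix $R$ with $R^2/4\ge C_0+1$. On the tube $|y|\le1-1/t$ we have $|g|\le t^Ce^t$, while $|g|\le1$ on $\Omega$.

We apply the two-constants theorem in a strip twice. First use the complexified real lines through the center of a ball in $\Omega$. This gives $|g|\le t^Ce^{(1-c)t}$ on the real ball $|x|\le R+1$. Then use the lines $\zeta\mapsto x+\zeta y/|y|$. In the strip $|\operatorname{Im}\zeta|<1-1/t$, the harmonic measure of $[-1,1]$ at $i\tau$ is at least $c\delta$ when $0\le\tau\le1-\delta/2$. Hence
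$$|g(x+iy)|\le t^Ce^{(1-c\delta)t}\qquad(|x|\le R,\ |y|\le1-\delta/2).$$

For $|x|\le R$ we use this estimate and $n=o(\delta t)$. For $|x|\ge R$ we use the choice of $R$. In both ranges,
$$|f_\delta(x+iy)|\le t^Ce^{t-n}e^{-|x|^2/4}\qquad(|y|\le1+\delta/2).$$
Shifting the contour gives $|\widehat{f_\delta}(\omega)|\le t^Ce^{t-n}e^{-(1+\delta/2)|\omega|}$. The Fourier transform of the kernel is a multiple of $|\omega|^{\beta-d/2}$ times a modified Bessel function of the second kind at $2|\omega|$; see \cite[Chapters 6 and 8]{Wen}. It is therefore at least $c(1+|\omega|)^{-C}e^{-2|\omega|}$. Since $n\ge\sqrt t-1$, we conclude that $\|f_\delta\|_\cN\le t^Ce^{t-n}\le e^t/2$.
\end{proof}

\end{document}
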